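# Fair Division with Binary Valuations: An Exact Characterization of Maximum Nash Welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rules for allocating indivisible goods among $n$ agents with binary valuations. Brandl, Suksompong, and Teh proved that a rule maximizes Nash welfare if it is envy-free up to one good, strategyproof, neutral, minimally complete, and invariant under disapproving unassigned goods (IDU). We replace these axioms by weaker ones that are necessary as well as sufficient, for every $n$ and under arbitrary tie-breaking. We extend this equivalence to matroid-rank valuations. We also show that, given Pareto-optimality, IDU can be dropped from their theorem exactly when $n=2$, and replaced by non-bossiness exactly when $n\le 3$. For every $n\ge3$, it cannot be replaced by resource-monotonicity, which answers their open question.

## 1 Introduction

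A standard way to divide indivisible goods is to choose an allocation with *maximum Nash welfare (MNW)*. Under additive valuations, such an allocation is envy-free up to one good (EF1) and Pareto-optimal (PO) (Caragiannis et al., 2019). Fairness guarantees of this kind single out MNW among welfarist rules (Yuen and Suksompong, 2023; Celine et al., 2026).

Under *binary* valuations, where each agent approves or disapproves each good, MNW coincides with the leximin rule. With suitable tie-breaking, it is also strategyproof (Halpern et al., 2020) and resource-monotone (Suksompong and Teh, 2022). These properties persist for matroid-rank valuations (Babaioff et al., 2021; Benabbou et al., 2021; Suksompong and Teh, 2023).

Brandl, Suksompong, and Teh (2026), henceforth BST, gave the first characterization of MNW among all rules for binary valuations. Their main result (Theorem 3.2) states that EF1, strategyproofness, neutrality, minimal completeness, and a new axiom, IDU, force a rule to maximize Nash welfare. For two agents, they showed that non-redundancy and resource-monotonicity can take the place of IDU (Theorem 4.2), and they left the case of more agents open.

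The converse of their main theorem fails, because the axioms also restrict tie-breaking.

**Example 1.1.** Suppose that agent 2 approves $g_1,g_2,g_3$. An MNW rule may give agent 1 the bundle $\{g_1,g_2\}$ when she approves all three goods, but just $\{g_1\}$ when she approves only $g_1$ and $g_2$. Such a rule violates both IDU and strategyproofness.

It is therefore natural to ask which conditions describe MNW rules exactly, and whether IDU can be removed or exchanged for a familiar axiom.

### 1.1 Our Contributions

In Section 3, we show that a rule maximizes Nash welfare *if and only if* it satisfies five conditions, all of which follow from the axioms of BST. Fairness is required only between identical agents, and strategyproofness only against one kind of misreport. Neutrality and IDU are required only for the sorted vector of values. In Section 4, we extend the equivalence to matroid-rank valuations.

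The most appealing statement would dispense with IDU altogether. In Section 5, we show that this statement is false for every $n\ge3$, and we determine when the natural substitutes work. For rules that are EF1, strategyproof, neutral, PO, and minimally complete, the results are as follows.

| Additional axiom | MNW is forced exactly when |
|---|---|
| None | $n=2$ |
| Resource-monotonicity | $n=2$ |
| Non-bossiness | $n\le3$ |
| Weak IDU, or non-bossiness in welfare | $n\ge2$ |

The second row resolves the question of BST in the negative. The third contrasts with house allocation, where strategyproofness, neutrality, and non-bossiness characterize serial dictatorships for any number of agents (Svensson, 1999).

From BST we borrow the ideas of reducing to a shortest critical path and of using added approvals to make goods interchangeable.

## 2 Preliminaries

Let $N=\{1,\dots,n\}$ be the set of agents, where $n\ge2$, and let $G=\{g_1,\dots,g_m\}$ be the set of goods. A *profile* $P=(P_1,\dots,P_n)$ lists the approved sets, and agent $i$ has the valuation $v_i(S)=|S\cap P_i|$. A good is *valued* if someone approves it, *private* if exactly one agent does, and *contested* if at least two do. We write $S+g$ and $S-g$ for adding and removing a good, and $e_i$ for the $i$th unit vector.

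An *allocation* $A=(A_1,\dots,A_n)$ consists of disjoint bundles. It is *non-redundant* if $A_i\subseteq P_i$ for all $i$. A *rule* $F$ for $n$ agents maps each profile, on any number of goods, to an allocation. Let $\sigma(P)$ be the vector of values under $F(P)$, sorted in nondecreasing order.

**Definition 2.1.** A rule, with $A=F(P)$ denoting its outcome at an arbitrary profile, is

- *EF1* if, whenever $A_j\neq\emptyset$, each agent $i$ has $v_i(A_i)\ge v_i(A_j-g)$ for some $g\in A_j$;
- *PO* if no allocation improves on $A$ for one agent without hurting another;
- *minimally complete* if $A$ allocates exactly the valued goods;
- *strategyproof* if no agent can raise her true value by changing her report;
- *neutral* if relabeling the goods changes no agent's value;
- *IDU* if the outcome remains $A$ when an agent $i$ disapproves a good outside $A_i$;
- *resource-monotone* if adding a good lowers no agent's value.

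An allocation is PO exactly when each valued good goes to an agent who approves it. Minimal completeness and IDU together imply PO (BST, Lemma 2.8).

An *MNW allocation* maximizes the number of agents with positive value and then the product of the positive values. A rule *maximizes Nash welfare* if it always returns such an allocation. A *path* in $(P,A)$ is a sequence of distinct agents, each of whom, after the first, approves a good held by her predecessor. The path is *critical* if the first agent's value exceeds the last agent's by at least two.

**Lemma 2.2** (Halpern et al., 2020; Benabbou et al., 2021). *The MNW allocations are exactly those whose sorted value vector is lexicographically largest, and they are PO and EF1. A PO allocation is MNW if and only if it has no critical path.*

The *transfer graph* of two allocations $A,A'$ has an arc from $a$ to $b$ for each good in $A_a\cap A'_b$ with $a\ne b$. In any directed multigraph, a vertex with more outgoing than incoming arcs has a directed path to a vertex with more incoming than outgoing arcs. The same holds with all directions reversed.

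## 3 Main Characterization

Call agent $i$ *satiated* if $P_i\subseteq A_i$.

**Definition 3.1.** A rule satisfies

- *equal treatment up to one good (ET1)* if agents with the same approved set receive values that differ by at most one;
- *weak strategyproofness* if a satiated agent remains satiated after disapproving a good;
- *weak neutrality* if relabeling the goods leaves $\sigma$ unchanged;
- *weak IDU* if $\sigma$ is unchanged when an agent disapproves a good outside her bundle.

These conditions follow from EF1, strategyproofness, neutrality, and IDU, respectively. For the second, an agent who is not satiated with the smaller set would gain by reporting the larger one. Hence the next result contains the main theorem of BST.

**Theorem 3.2.** *For every $n\ge2$, under binary valuations, a rule maximizes Nash welfare if and only if it satisfies PO, ET1, weak strategyproofness, weak neutrality, and weak IDU.*

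*Proof.* **Necessity.** Let $F$ maximize Nash welfare. Lemma 2.2 gives PO, ET1, and weak neutrality. If an agent disapproves a good outside her bundle, the chosen allocation keeps its values and no allocation gains. The optimal sorted vector is therefore unchanged, which is weak IDU.

Now let $i$ be satiated at $P$, and obtain $P'$ by removing $g$ from $P_i$. Let $A,A'$ be the two outcomes with unvalued goods discarded. Suppose that $i$ is not satiated at $P'$, so $|A'_i|\le|A_i|-2$.

Delete from the transfer graph the arc of $g$, if there is one. Agent $i$ still has an outgoing arc. She has no incoming arc, since $A'_i\subseteq P_i=A_i$. Hence there is a directed path from $i$ to some $j$ with $|A'_j|>|A_j|$. This is a path in $(P,A)$, and its reverse is a path in $(P',A')$. Neither is critical, so
$$|A_i|\le|A_j|+1\le|A'_j|\le|A'_i|+1,$$
a contradiction.

**Sufficiency.** Let $F$ satisfy the five conditions. Call a profile *bad* if its outcome is not MNW, and suppose that one exists. Choose a bad profile $P$ with the fewest contested goods and, subject to that, the fewest approvals. Let $A=F(P)$. After renaming agents, let $(1,\dots,k)$ be a shortest critical path in $(P,A)$, and choose $x_\ell\in A_\ell\cap P_{\ell+1}$ for $1\le\ell<k$.

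Suppose that an agent approves a good outside her bundle, and that this is not the approval of some $x_\ell$ by $\ell+1$. Delete this approval. By weak IDU, the new outcome has the same sorted vector as $A$. Since $A$ still has a critical path, the new profile is bad, contrary to minimality.

Thus the contested goods form the set $X=\{x_1,\dots,x_{k-1}\}$, and $x_\ell$ is approved by exactly $\ell$ and $\ell+1$. Below we change only approvals of agents in $K=\{1,\dots,k\}$ for goods in $P_1\cup\dots\cup P_k$. By PO, the values outside $K$ stay fixed, so $\sigma$ determines the multiset of values within $K$.

**Case 1: $k=2$.** Let agents 1 and 2 have $b$ and $a$ private goods, respectively. Their values are $b+1$ and $a$, where $b\ge a+1$.

Let both agents approve all of $P_1\cup P_2$, a set of at least $2a+2$ goods. By PO and ET1, each receives value at least $a+1$. By weak IDU, this remains true whenever either agent disapproves a good outside her current bundle.

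Let agent 1 disapprove $a$ goods one at a time, each held by agent 2 at that moment. This is possible because agent 2 always holds more than $a$ of these goods. Next, let agent 2 disapprove goods outside her current bundle until she is satiated. She now approves $a$ private goods and at least one contested good. Finally, let her disapprove all but one of the contested goods. By weak strategyproofness, she stays satiated.

The resulting profile is a relabeling of $P$, but the values are $b$ and $a+1$. This contradicts weak neutrality.

**Case 2: $k\ge3$.** No proper subpath is critical, so the values along the path are $r+1,r,\dots,r,r-1$ for some $r$. Hence agent 1 has $r$ private goods, and each other agent in $K$ has $r-1$. Call an outcome *balanced* if all agents in $K$ receive value $r$. In the profiles below, the values in $K$ sum to $kr$. Thus, whenever a balanced outcome is available, only balanced outcomes are MNW.

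Obtain $Q$ from $P$ by letting every agent in $K$ approve all of $X$. We claim that $F(Q)$ is balanced. Suppose not. To *privatize* a good $x\in X$, repeatedly let an approver who does not currently hold $x$ disapprove it, until one approver remains. This preserves $\sigma$ and reduces the number of contested goods.

- If agent 1 does not hold some $x\in X$, privatize $x$, starting with agent 1. The remaining approver is another agent in $K$, so a balanced outcome is still available. The new profile is therefore bad.
- If agent 1 holds all of $X$, privatize any $x\in X$. Some agent in $K$ still has value $r+k-1$, which is possible only if agent 1 holds all of $X$. Agent 2 has value $r-1$ and approves the goods in $X-x$, so the new profile is bad.

Both alternatives contradict the choice of $P$, which proves the claim.

We now delete approvals from $Q$ one at a time, always for goods outside the agent's current bundle. By weak IDU, the outcome stays balanced. Hence agent 1 never holds a good of $X$, and every other agent in $K$ holds exactly one.

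First, let agent $k$ disapprove goods of $X$ until only one remains, and call it $y_{k-1}$. Then process $\ell=k-1,\dots,2$ in turn. At this stage, agents $k,\dots,\ell+1$ must hold $y_{k-1},\dots,y_\ell$, respectively. Let agent $\ell$ disapprove goods of $X-y_\ell$ until only the one she holds remains, and call this new good $y_{\ell-1}$. Finally, let agent 1 disapprove all of $X-y_1$.

The result is the relabeling of $P$ that sends each $x_\ell$ to $y_\ell$. Its outcome is balanced, whereas $F(P)$ is not. This contradicts weak neutrality. ∎

No condition can be omitted from the theorem. For weak IDU, this follows from Theorem 5.2 below. For the other four, it follows from the two-agent rules in Proposition 3.4 of BST.

A rule is *non-bossy in welfare* if the following holds: when an agent changes her report and is indifferent between her old and new bundles under both reports, the other agents' values do not change. See Thomson (2016) for a survey of such conditions.

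**Corollary 3.3.** *For every $n\ge2$, a PO, EF1, and neutral rule maximizes Nash welfare if it is either (a) strategyproof and non-bossy in welfare, or (b) resource-monotone and weakly IDU.*

*Proof.* (a) Suppose that $i$ disapproves a good outside $A_i$, changing her valuation to $v'_i$ and her bundle to $A'_i$. Strategyproofness gives
$$v_i(A_i)=v'_i(A_i)\le v'_i(A'_i)\le v_i(A'_i)\le v_i(A_i).$$
Equality holds throughout, so no agent's value changes. Hence weak IDU holds.

(b) Weak strategyproofness was used only in Case 1. There, first remove $b-a-1$ private goods of agent 1 from the instance, so that $2a+2$ goods remain for agents 1 and 2. The same construction ends with agent 2 satiated and approving exactly one contested good. Now add back $b-a-1$ private goods for agent 1. By resource-monotonicity, agent 2 keeps value $a+1$, and we reach the same contradiction. ∎

## 4 Matroid-Rank Valuations

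In this section, each $v_i$ is the rank function of a matroid on $G$. A good is contested if at least two agents value it positively. Weak IDU now means that $\sigma$ is unchanged when an agent $i$ replaces $v_i$ by a rank function $v'_i\le v_i$ that gives her current bundle the same value.

We use two results of Benabbou et al. (2021) for this domain. The MNW allocations are again those with lexicographically largest sorted vector, and every PO allocation maximizes the sum of values.

**Theorem 4.1.** *For every $n\ge2$, under matroid-rank valuations, a rule maximizes Nash welfare if and only if it satisfies PO, weak neutrality, and weak IDU, and its restriction to binary profiles satisfies ET1 and weak strategyproofness.*

Let $A$ be an allocation whose bundles are independent for their owners. An *exchange path* consists of distinct goods $x_1,\dots,x_L$ and agents $a_1,\dots,a_L$, possibly repeated, with $x_t\notin A_{a_t}$ and the following properties:

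- for $t<L$, we have $x_{t+1}\in A_{a_t}$, and $A_{a_t}+x_t-x_{t+1}$ is independent for $a_t$;
- the set $A_{a_L}+x_L$ is independent for $a_L$.

We call these changes of bundle the *steps* of the path. The path is *critical* if $x_1$ is held by an agent $a_0$ with $|A_{a_0}|\ge|A_{a_L}|+2$. The next lemma is a form of the standard augmentation argument (cf. Benabbou et al., 2021; Viswanathan and Zick, 2023). We prove it in Appendix A.

**Lemma 4.2.** *If $A$ is PO but not MNW, then it has a critical exchange path. On a shortest such path, each agent's bundle stays independent after any subset of her steps.*

*Proof of Theorem 4.1.* Necessity follows as in Theorem 3.2. For sufficiency, that theorem shows that no binary profile is bad. Suppose that some profile is bad. Choose a bad profile $v$ with the fewest contested goods and, subject to that, the smallest $\sum_i\sum_Sv_i(S)$. Obtain $A$ from $F(v)$ by shrinking each bundle to a maximal independent subset. Take a shortest critical exchange path, and let $X=\{x_1,\dots,x_L\}$.

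Create *seats* $0,\dots,L$, where seat $t$ belongs to $a_t$ and accepts some subset of $X$. Any choice of accepted sets defines a *seat profile*. In it, agent $a$ values $S$ at $|S\cap(A_a\setminus X)|$ plus the size of a largest matching of $S\cap X$ to her seats. This is the rank function of a transversal matroid.

Let $v'$ be the seat profile in which seat $0$ accepts $x_1$, seat $L$ accepts $x_L$, and each other seat $t$ accepts $x_t$ and $x_{t+1}$. Consecutive seats have different owners, so Lemma 4.2 gives $v'_a\le v_a$ for all $a$. Both $A$ and the better allocation obtained by passing each $x_t$ to $a_t$ have the same values under $v'$ as under $v$. By weak IDU, replacing any one $v_a$ by $v'_a$ therefore gives a bad profile. Minimality yields $v=v'$. In particular, $v$ has $L$ contested goods, and $L\ge2$ because $v$ is not binary.

Let $z_a$ be $|A_a\setminus X|$ plus the number of seats of $a$. Thus $z_a=|A_a|$, except that $z_{a_L}=|A_{a_L}|+1$. As the path is a shortest critical one,
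$$z_{a_t}\le|A_{a_L}|+1<z_{a_0}\qquad\text{for all }t\ge1.$$
In particular, $a_0$ owns only seat $0$.

Consider any seat profile in which all of $X$ can be matched to seats. A PO outcome induces such a matching and has value vector $z-e_a$, where $a$ owns the empty seat. The sorted vector is strictly best when $a=a_0$. Moreover, by weak IDU, $\sigma$ is unchanged if a seat stops accepting goods other than the one currently matched to it.

Let every seat accept all of $X$, and suppose that seat $0$ is filled. Since $L\ge2$, some $x\in X$ is matched to another seat. Remove $x$ from the set accepted by seat $0$. Then, while $x$ is contested, remove it from all seats of an agent who values it but does not currently use it. Seats $1,\dots,L$ can still be filled, so the resulting profile is bad and has fewer contested goods. This is a contradiction.

Hence seat $0$ is empty, and it stays empty under the following restrictions. For $t=L,\dots,1$ in turn, let $y_t$ be the good currently in seat $t$, and restrict this seat to $\{y_t,y_{t+1}\}$, or to $\{y_L\}$ if $t=L$. The seats already restricted must hold $y_L,\dots,y_{t+1}$, so $y_t$ is a new good. Finally, restrict seat $0$ to $\{y_1\}$. We obtain a relabeling of $v$ with an MNW outcome, contrary to weak neutrality. ∎

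## 5 Alternatives to IDU

We return to binary valuations. Call a rule *admissible* if it is EF1, strategyproof, neutral, PO, and minimally complete. Such a rule is non-redundant.

A rule is *non-bossy* (Satterthwaite and Sonnenschein, 1981) if an agent who changes her report without changing her bundle does not change the allocation. Under an admissible rule, an agent who reports exactly her current bundle receives it. Non-bossiness is then equivalent to
$$F(A_i,P_{-i})=A\quad\text{for all }P\text{ and }i,\text{ where }A=F(P),\tag{1}$$
which is a consequence of IDU.

**Theorem 5.1.** *For $n=2$, every admissible rule maximizes Nash welfare. For $n=3$, every admissible non-bossy rule does.*

**Theorem 5.2.** *For every $n\ge3$, some admissible resource-monotone rule does not maximize Nash welfare.*

**Theorem 5.3.** *For every $n\ge4$, some admissible non-bossy rule does not maximize Nash welfare.*

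### 5.1 Two or Three Agents

*Proof of Theorem 5.1.* For $n=2$, non-bossiness is automatic, since $A_j=P_j\setminus A_i$. In both cases, we first show that every outcome satisfies
$$A_j\cap P_i\ne\emptyset\ \Longrightarrow\ |A_j|\le|A_i|+1.\tag{2}$$
Let $g\in A_j\cap P_i$ with $i\ne j$. By (1), we may assume that every agent other than $i$ approves exactly her bundle.

Let $i$ report $A_i\cup A_j$. She receives all of $A_i$. If she also received some $g'\in A_j$, strategyproofness would make her satiated with the report $A_i+g'$. By neutrality, she would be satiated with $A_i+g$, which is a profitable misreport from $P_i$. Thus $j$ keeps $A_j$, and EF1 gives (2). By Lemma 2.2, this settles $n=2$.

Let $n=3$, and suppose that $A=F(P)$ is not MNW. By (2), after renaming agents, $(1,2,3)$ is a critical path with values $r+1,r,r-1$. We have
$$P_3\cap A_1=\emptyset,\qquad|A_1\setminus P_2|\le r,\qquad|P_3|\ge r.$$
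Consider $P'=(A_1\cup P_2,P_2,P_3)$ and $P''=(A_1\cup P_2,P_2,P_3\cup P_2)$. Both have the same $3r$ valued goods as $P$.

At $P'$, strategyproofness gives agent 1 at least $r+1$ goods, so she holds a good of $P_2$. By (2), agent 2 receives at least $r$ goods. Hence agent 3 receives at most $r-1$, including the $s=|P_3\setminus P_2|$ goods that are private to her.

Suppose that agent 3 receives at least $r$ goods at $P''$. By strategyproofness, she is satiated when she reports $P_3\setminus P_2$ together with some $r-s$ goods of $P_2$. Both other agents approve all of $P_2$, so by neutrality any $r-s$ goods of $P_2$ will do. Choosing them within $P_3$ gives a profitable misreport at $P'$.

Thus agent 3 receives at most $r-1$ goods at $P''$, and another agent receives at least $r+1$. That agent holds a good of $P_2$, which agent 3 now approves. This contradicts (2). ∎

### 5.2 Hybrid Rules

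Both counterexamples switch between two priority orders. A *turn* is a pair $(i,t)$ with $i\in N$ and $t\ge1$. Identify a vector $u$ with the set of turns $\{(i,t):t\le u_i\}$, and call $u$ *feasible* if it lists the bundle sizes of a non-redundant allocation.

Fix an order $<$ on turns with $(i,t)<(i,t+1)$. One vector is *better* than another if it contains the earliest turn on which they differ. A non-redundant allocation is *$<$-optimal* if its size vector is the best feasible one. Such an allocation assigns all valued goods. Since goods can be passed along a path, it also satisfies
$$(j,|A_j|)<(i,|A_i|+1)\quad\text{whenever there is a path from }j\text{ to }i.\tag{3}$$

Results like the following are known (Halpern et al., 2020; Suksompong and Teh, 2023). We prove the form that we need.

**Lemma 5.4.** *Let $A$ and $A'$ be $<$-optimal at $P$ and $P'$, respectively.*

*(a) If $P'$ differs from $P$ only in the report of $i$, then $|A'_i\cap P_i|\le|A_i|$.*

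*(b) If $P'$ adds one good to $P$, then $|A'_j|\ge|A_j|$ for all $j$.*

*Proof.* Suppose that (a) fails. Delete from the transfer graph the arcs entering $i$ whose goods lie outside $P_i$. Then $i$ still has more incoming than outgoing arcs, so there is a directed path to $i$ from some $j$ with $|A'_j|<|A_j|$. If (b) fails for $j$, there is likewise a directed path from $j$ to some $i$ with $|A'_i|>|A_i|$.

In both cases, this is a path in $(P,A)$ whose reverse is a path in $(P',A')$. By (3),
$$(j,|A_j|)<(i,|A_i|+1)\le(i,|A'_i|)<(j,|A'_j|+1)\le(j,|A_j|),$$
which is impossible. ∎

Let $<_0$ be the order $(1,1),\dots,(n,1),(1,2),\dots,(n,2),\dots$. By (3) and Lemma 2.2, every $<_0$-optimal allocation is MNW. For $r\ge1$, obtain $<_r$ by swapping the consecutive turns $(n,r)$ and $(1,r+1)$. Let $u^0(P)$ and $u^r(P)$ be the best feasible vectors under the two orders.

These vectors are greedy bases of the transversal matroid that matches turns to approved goods. Swapping two consecutive elements either preserves a greedy basis or exchanges those two elements. Hence either $u^r(P)=u^0(P)$, or $P$ is *pivotal*, meaning that
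$$u^0_1(P)=u^0_n(P)=r\quad\text{and}\quad u^r(P)=u^0(P)+e_1-e_n.$$

For fixed $r$, a rule is *hybrid* if each of its outcomes is $<_0$-optimal or $<_r$-optimal. It *deviates* at the profiles where its outcome is not $<_0$-optimal. A hybrid rule is PO and minimally complete.

**Lemma 5.5.** *Suppose that an agent gains under a hybrid rule by changing the true profile $P$ to $P'$. Then both profiles are pivotal, she truly approves her entire bundle at $P'$, and one of the following holds:*

*(i) she is agent 1, and the rule deviates at $P'$ but not at $P$;*

*(ii) she is agent $n$, and the rule deviates at $P$ but not at $P'$.*

*Proof.* By Lemma 5.4(a), the two outcomes are not optimal for a common order. Hence both profiles are pivotal, and the rule deviates at exactly one. By the same lemma, the agent's value at $P$ must be higher under the order used at $P'$. This leaves (i) and (ii). In each case, her new bundle is larger by exactly one good, so she gains only if she approves all of it. ∎

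### 5.3 Resource-Monotonicity

*Proof of Theorem 5.2.* Take $r=1$. Let $U$ be the set of goods approved by none of the agents $2,\dots,n-1$. Call a profile *marked* if $P_1\cap U\ne\emptyset$ and $P_n\cap U=\emptyset$.

The rule returns a $<_1$-optimal allocation at marked profiles and a $<_0$-optimal allocation elsewhere. We add one requirement: at a pivotal profile with $P_n\cap U\ne\emptyset$, the single good of agent $n$ lies in $U$. This can be met as follows. In a $<_1$-optimal allocation, agent $n$ receives nothing, so agent 1 holds any given $p\in P_n\cap U$. Moving $p$ to agent $n$ gives a $<_0$-optimal allocation.

The rule is hybrid, and it is neutral because being marked does not depend on labels.

**EF1.** We need only consider marked profiles. By (3), if $i$ approves a good in $A_j$, then $|A_j|\le|A_i|+1$, unless $j=1$, $i=n$, and $|A_1|=2$. In that case, $A_1$ contains a good of $U$, which agent $n$ does not approve. So EF1 holds.

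**Strategyproofness.** We apply Lemma 5.5, noting that $U$ does not depend on the reports of agents 1 and $n$. In case (i), $P'$ is marked, so agent 1's bundle there contains a good of $U$. She truly approves this good, so $P$ is also marked, a contradiction. In case (ii), $P$ is marked and $P'$ is not, so $P_n\cap U=\emptyset\ne P'_n\cap U$. At $P'$, agent $n$ therefore receives a good of $U$, which she does not truly approve.

**Resource-monotonicity.** Let $P'$ add a good $g$ to $P$. By Lemma 5.4(b), it suffices to rule out that both profiles are pivotal and exactly one is marked. In that event, $g$ lies in $U$ and is valued. Agent $n$ receives nothing in a $<_1$-optimal allocation at $P'$, so agent 1 holds $g$ there.

Both profiles are pivotal, so Lemma 5.4(b) gives an agent $\ell\notin\{1,n\}$ with
$$u^1(P')=u^1(P)+e_\ell\quad\text{and}\quad u^0(P')=u^0(P)+e_\ell.$$
Removing $g$ shows that $u^1(P)+e_\ell-e_1$ is feasible at $P$. Hence $(1,2)<_1(\ell,u^1_\ell(P)+1)$, which means that $u^0_\ell(P)=u^1_\ell(P)\ge1$. But then $u^0(P)+e_1$, which is feasible at $P'$, is better under $<_0$ than $u^0(P')$. This is a contradiction.

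**Failure of MNW.** Let $P_1=\{g_1,g_2\}$, $P_2=\{g_2,g_3\}$, and $P_n=\{g_2\}$, and let each remaining agent approve one private good. This profile is marked. Agent 1 receives two goods and agent $n$ none, although every agent could receive one. ∎

### 5.4 Non-Bossiness

The last construction uses a checksum, through which the bundle of one agent determines that of another. It relies on the following theorem of Dias da Silva and Hamidoune (1994). If $p$ is prime, $S\subseteq\mathbb Z_p$, and $1\le h\le|S|$, then the sums of $h$ distinct elements of $S$ take at least $\min\{p,\,h|S|-h^2+1\}$ values.

*Proof of Theorem 5.3.* Take $r=7$. Identify $g_t$ with $t$, and call an allocation a *codeword* if the sums of $A_2$ and $A_3$ agree modulo 29. For each set of goods, fix a strict order $\succ$ on allocations. It compares size vectors under $<_0$, then prefers codewords, and then breaks ties arbitrarily.

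Let $\beta$ and $\gamma$ give agents $(1,2,3,n)$ the sizes $(7,7,7,7)$ and $(8,7,7,6)$, respectively, and give all other agents zero. Call a profile *special* if

- $m=28$ and only agents $1,2,3,n$ approve any goods;
- $|P_2|=|P_3|=14$ and $|P_2\cap P_3|=13$;
- $\beta$ or $\gamma$ is feasible.

At a special profile, write $W=P_2\cup P_3$, $U=G\setminus W$, $\{q\}=P_2\setminus P_3$, and $\{y\}=P_3\setminus P_2$. In a non-redundant allocation with sizes $\beta$ or $\gamma$, agents 2 and 3 hold all of $W$ except one *spare* good $x$. Divide these allocations into four classes:

| Class | I | II | III | IV |
|---|---|---|---|---|
| Sizes | $\beta$ | $\gamma$ | $\beta$ | $\gamma$ |
| Spare good | $x\ne y$ | $x=q$ | $x=y$ | $x\ne q$ |

At a special profile, the rule returns the $\succ$-best allocation in the first nonempty class. At every other profile, it returns the $\succ$-best non-redundant allocation. The rule is neutral, since the emptiness of a class does not depend on labels.

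**Codewords exist.** For every $x\in W$, we can split $W-x$ into seven goods of $P_2$ and seven goods of $P_3$ with equal sums modulo 29. First give $q$ to agent 2 and $y$ to agent 3, using an arbitrary good of $P_2\cap P_3$ in place of one that equals $x$. Agent 2 needs six of the twelve remaining goods. Their sum can take any residue, as $6\cdot12-36+1\ge29$, so we can make her total half the sum of $W-x$ in $\mathbb Z_{29}$. Resplitting $W-x$ preserves the class of an allocation, so the outcome at a special profile is always a codeword.

**Where the rule deviates.** Among vectors supported on $\{1,2,3,n\}$ with sum at most 28, the two best under $<_0$ are $\beta$ and then $\gamma$. The best under $<_7$ is $\gamma$. Hence the rule is hybrid, and it deviates exactly at the special profiles where class I is empty and classes II and III are not. We claim that these are the special profiles satisfying
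$$P_n=S+y\ \text{ and }\ P_1\supseteq(U\setminus S)+q\quad\text{for some }S\subseteq U\text{ with }|S|=6.\tag{4}$$

If (4) holds, then classes II and III are nonempty. Class I is empty, because $\beta$ forces agent $n$ to take $y$. The outcome is $A_1=(U\setminus S)+q$ and $A_n=S$. Such profiles exist, and their outcome is not MNW because $\beta$ is feasible.

Conversely, suppose that the rule deviates with outcome $A$. Agent $n$ approves no good in $A_1$, since moving such a good to her would give class I. If $q\notin A_1$, then agent 1 has eight private goods, and $\beta$ is infeasible. Thus $A_1=(U\setminus S)+q$, where $S=A_n\subseteq U$. If agent $n$ approved some $x\in W-y$, we could give her $S+x$, give agent 1 the set $U\setminus S$, and split $W-x$, again obtaining class I. Hence $P_n\subseteq S+y$, with equality because $\beta$ is feasible. This proves the claim.

**EF1.** We need only consider profiles satisfying (4). There, agent $n$ approves just one good outside her bundle. Agents 1, 2, and 3 have at least seven goods each, and nobody has more than eight.

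**Strategyproofness.** In case (i) of Lemma 5.5, agent 1 truly approves $(U\setminus S)+q$. Then $P$ is special and satisfies (4), a contradiction. In case (ii), agent $n$ receives $S+y$ at $P'$, so $P'_n\supseteq P_n$. Then $P'$ is special with class II nonempty, and its outcome lies in class I or II. In both classes agent 3 holds $y$, a contradiction.

**Non-bossiness.** We verify (1). Let $A=F(P)$ and $P'=(A_i,P_{-i})$. The non-redundant allocations at $P'$ include $A$, and they are all non-redundant at $P$.

*Case 1: $P$ is not special.* It suffices to show that $P'$ is not special. If it were, then $A$, being $\succ$-best at $P'$, would have sizes $\beta$ or $\gamma$. We cannot have $i\in\{2,3\}$, since $|A_i|=7\neq14$. We cannot have $i\in\{1,n\}$, since $P$ would then be special. Otherwise $A_i=\emptyset\ne P_i$, so $i$ approves a good in a bundle of size at least six. This is impossible because $A$ is MNW at $P$.

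*Case 2: $P$ is special and $i\notin\{2,3\}$.* Then $P'$ is special with the same $W$, $q$, and $y$. Each class can only shrink, so $A$ is still chosen.

*Case 3: $P$ is special and $i\in\{2,3\}$.* Then $P'$ is not special, and $A'=F(P')$ satisfies $A'\succeq A$.

We first show that $A'$ has the same sizes as $A$. This could fail only if $A$ has sizes $\gamma$ and $\beta$ is feasible at $P'$, in which case $P$ satisfies (4). An allocation with sizes $\beta$ at $P'$ must then give $y$ to agent $n$, give $q$ to agent 2, and give $A_i$ to agent $i$. This is impossible, since $y\in A_3$ and $q\notin A_2$.

It follows that $A'_i=A_i$ and that $A'$ is a codeword. The other agent in $\{2,3\}$ holds seven of the eight goods in $W\setminus A_i$, and their sum is prescribed modulo 29. The goods have distinct residues, so this determines the spare good. Thus $A'$ lies in the same class as $A$ at $P$, which gives $A\succeq A'$. Hence $A'=A$. ∎

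## 6 Conclusion and Future Work

We gave necessary and sufficient conditions for a rule to maximize Nash welfare under binary and matroid-rank valuations. For binary valuations, we also found the exact numbers of agents for which IDU can be dropped, or replaced by resource-monotonicity or non-bossiness.

In both counterexamples, each agent's value is within one of her value in some MNW allocation. We do not know whether every admissible resource-monotone rule stays within a bounded number of goods of MNW. It would also be interesting to find analogous characterizations for agents with unequal entitlements.

## Appendix A: Proof of Lemma 4.2

Take an exchange path that is shortest among those with the same first good and last agent. A shortest critical path has this property. Perform any subset of the steps of an agent $a$, from the latest to the earliest.

The first step performed preserves independence by definition. For any subsequent step $t$, the absence of shortcuts means that $A_a+x_t$ is dependent, and that its unique circuit avoids every good that $a$ gives up in later steps. This circuit contains $x_{t+1}$, and it is also the unique circuit of the current bundle together with $x_t$. Hence step $t$ preserves independence. This proves the second assertion. It also shows, by PO, that no exchange path starts at an unallocated good.

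For the first assertion, suppose that no exchange path is critical. Fix an integer $\lambda\ge1$. Let $T$ be the set of first goods of exchange paths whose last agent has value below $\lambda$. Every good in $T$ is then held by an agent with value at most $\lambda$. Let $H$ consist of the agents who have value below $\lambda$ or hold a good of $T$.

For $a\in H$, we claim that $v_a(G\setminus T)=|A_a\setminus T|$. Otherwise, $(A_a\setminus T)+x$ is independent for some $x\notin T\cup A_a$. Then either $A_a+x-x'$ is independent for some $x'\in A_a\cap T$, or $A_a+x$ is independent and $|A_a|<\lambda$. Both alternatives put $x$ in $T$, a contradiction.

Consequently, every allocation $B$ satisfies
$$\sum_{a\in N}\min\{v_a(B_a),\lambda\}\le\sum_{a\in H}|A_a\setminus T|+|T|+\lambda(n-|H|)=\sum_{a\in N}\min\{|A_a|,\lambda\}.$$
Since this holds for every $\lambda$, the sorted vector of $A$ is lexicographically largest. Thus $A$ is MNW, contrary to assumption. ∎
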